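\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ol}{\overline}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{The ponderomotive Lorentz force and the optimal accuracy of averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle in a potential of small time period $\eps$ follows, on average, a time-independent law of motion. Cox and Levi computed this law up to an error $O(\eps^4)$ and found a Lorentz force in it. We determine how accurate such a law can be. For particles of speed at most $v$, the optimal remainder is the size of the Fourier tail of the force beyond the wavenumber $2\pi/(\eps v)$. For $C^r$ potentials it has exact order $(\eps v)^{r-1}$ throughout the range $\eps\ll v\ll 1/\eps$. For Gevrey potentials at fixed speed we obtain the exact constant in the exponent, and for potentials of zero time average we obtain it in the whole range, analytic potentials included. As a consequence, the Cox--Levi error $O(\eps^4)$ holds for $C^5$ potentials and fails in every lower H\"older class.
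\end{abstract}

\section{Introduction}

\subsection*{The main point of the paper}
Let a particle obey
\begin{equation}\label{eq:main}
 \ddot x=-\nabla U(x,t/\eps),\qquad x\in\R^n,
\end{equation}
where $U$ has period one in its second argument. Cox and Levi \cite{CL} attached to each solution a \emph{guiding center} $X$, from which the fast wiggles have been removed. They found that $X$ is driven by the mean force, by the ponderomotive force of order $\eps^2$, and by a Lorentz force of order $\eps^3$. Their theorem asserts an error $O(\eps^4)$ for potentials of class $C^4$ in $x$. How small can the error of a time-independent law be made, and what sets the limit?

The answer is a resonance. A particle with velocity $\dot x$ feels the wave $e^{i(k\cdot x-2\pi t/\eps)}$ at the frequency $k\cdot\dot x-2\pi/\eps$. If $|\dot x|\le v$, this frequency can vanish only when $|k|$ is at least
\begin{equation}\label{eq:kstar}
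 k_*=\frac{2\pi}{\eps v}.
\end{equation}
Such short waves can travel with the particle, and then they do not average out. Longer waves interact nonlinearly and also produce resonant terms, so one might expect a larger error. We prove that, for a given class of potentials, \emph{the optimal remainder is just the size of the Fourier tail beyond $k_*$}. Theorem~\ref{thm:upper} is the upper bound. It treats H\"older, Gevrey and analytic potentials together, is uniform in the speed, and needs only continuity in time. Theorem~\ref{thm:lower} gives matching lower bounds.

Theorem~\ref{thm:lorentz} applies this to the Lorentz force. The formulas of \cite{CL} are correct, but the hypothesis stated there is one derivative short: class $C^4$ gives the error $o(\eps^3)$ and nothing better, while $O(\eps^4)$ requires $C^5$.

\subsection*{Some related background}
The magnetic term was found for the rotating quadratic saddle by Kirillov and Levi \cite{KL}. Formal high-frequency expansions have been carried to higher orders; see \cite{RGF} and the recent work \cite{BP}.

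For analytic systems, Neishtadt \cite{N} proved that the time dependence can be reduced to $O(e^{-c/\eps})$. Other proofs are in \cite{RS} and, with explicit constants for maps, in \cite{GV}. Treschev \cite{T1,T2} showed that $c$ is governed by how far the averaged flow continues in imaginary time. His theorem is the closest precursor of ours, and at fixed speed it essentially contains the analytic case of our upper bound.

Outside the analytic class, normal forms with small remainders are known for Gevrey \cite{MS,B1}, ultradifferentiable \cite{BF} and finitely differentiable \cite{B2,BMM} Hamiltonians. The Gevrey results give the right power of $\eps$ in the exponent, but not the constant in front of it. For $C^r$ perturbations of linear Hamiltonians, \cite{B2} bounds the drift with the exponent $r-2$ and gives examples with the exponent $r-1$. To our knowledge, the sharp constant outside the analytic class and the matching bounds, uniform in the speed, for Newton's equation \eqref{eq:main} are new.

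Our proof makes no successive changes of variables. It consists of one fixed point problem of Lyapunov--Perron type on a cylinder in imaginary time. The use of imaginary time comes from Treschev. The view of guiding center motion as a slow manifold in a space of loops is taken from Burby \cite{Bu}. The passage from analytic to non-analytic forces by smoothing goes back to Jackson, Moser and Zehnder, and is used for normal forms in \cite{BMM}.

\subsection*{Physical motivation}
In a trap whose potential has zero time average, the ponderomotive well has depth of order $\eps^2$, so a confined particle has speed $O(\eps)$. The Lorentz force on it is then $O(\eps^4)$, and an equation with error $O(\eps^4)$ cannot detect this force. Uniformity in the speed lets us reduce the error to $O(\eps^6)$ in this regime. The remainder also determines how quickly a rapid drive can heat a particle. Both points are taken up in Section~\ref{sec:app}.

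\section{Averaging with the optimal remainder}

\subsection*{The setting and the notations}
Let $\T=\R/\mathbb Z$. The potential $U(x,\tau)$ and its $x$-gradient are continuous on $\R^n\times\T$. As in \cite{CL}, primes denote $x$-derivatives and a bar denotes the average over $\tau$. Let $\p_\tau^{-1}h$ be the antiderivative of $h-\ol h$ with zero average, and put
\[
 V=\p_\tau^{-1}U,\quad S=\p_\tau^{-2}U,\quad A=\p_\tau^{-3}U,
\]
\[
 W=\tfrac12\ol{V'\cdot V'},\qquad B=2\,\ol{V''S''},\qquad W_2=\tfrac12\ol{S'\cdot U''S'}.
\]
Since $\ol{V''S''+S''V''}=0$, the matrix $B$ is skew-symmetric. For $U\in C^3$ it equals the magnetic matrix $(b')^T-b'$ of \cite{CL}, where $b=\ol{S''V'}$, because the third derivatives contribute a symmetric matrix to $b'$.

We measure regularity by the size of Fourier tails. For a bounded function $f$ on $\R^n$, let $d_k(f)$ be the uniform distance from $f$ to the bounded functions with Fourier transform supported in the closed ball of radius $k$. A \emph{weight} is a concave nondecreasing function $w\colon[0,\infty)\to[0,\infty)$ whose \emph{index}
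\[
 \alpha=\liminf_{k\to\infty}\frac{w(k)}{\log k}
\]
lies in $(1,\infty]$. For a time-dependent force $f$ we set
\[
 \|f\|_w=\sup_\tau\,\max\Big\{\|f(\cdot,\tau)\|_\infty,\ \sup_{k\ge1}e^{w(k)}d_k\big(f(\cdot,\tau)\big)\Big\}.
\]
By the theorems of Jackson and Bernstein \cite{Ni}, the weight $(r-1)\log(1+k)$, $r>2$, gives the H\"older--Zygmund space of order $r-1$. This space contains $U'$ if $U$ is bounded in $C^r$ uniformly in $\tau$. The weights $\rho k^{1/s}$, $s>1$, give the Gevrey classes of order $s$, and the weights $\rho k$ give the analytic classes.

The speed bound $v$ may depend on $\eps$. We allow the range
\begin{equation}\label{eq:range}
 \eps\le cv,\qquad \eps v\le c,
\end{equation}
where $c$ is a small constant; note that then $\eps\le c$. Implied constants never depend on $\eps$, $v$, the solution or its time interval.

\subsection*{The main results}

\begin{thm}\label{thm:upper}
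Let $w$ be a weight of index $\alpha$, let $M>0$, and let $\lambda>\alpha/(\alpha-1)$, which means $\lambda>1$ if $\alpha=\infty$. There is $c>0$ with the following property. Assume $\|U'\|_w\le M$ and \eqref{eq:range}, and put
\begin{equation}\label{eq:eta}
 \eta=e^{-w(k_*/\lambda)}+e^{-c/\eps},\qquad\text{the second term being omitted if }\ol U=0 .
\end{equation}
Then on a domain $\mathcal D=\{(X,P)\in\R^{2n}:|P|<v_1\}$ with $v_1>v$ there are $C^1$ maps $\Phi\colon\mathcal D\times\T\to\R^{2n}$, $F\colon\mathcal D\to\R^n$ and $E\colon\mathcal D\to\R$, satisfying
\[
 \Phi=\big(X+O(\eps^2),\,P+O(\eps)\big),\quad \p_XF=O(1),\quad \p_PF=O(\eps),\quad E=\tfrac12|P|^2+\ol U(X)+O(\eps v),
\]
such that every solution of \eqref{eq:main} with $|\dot x|\le v$ on a compact interval has a $C^2$ guiding center $X(t)$ for which
\begin{gather}
 (x,\dot x)=\Phi(X,\dot X,t/\eps)+\big(O(\eps^2\eta),\,O(\eps\eta)\big),\label{eq:param}\\
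 \ddot X=F(X,\dot X)+O(\eta),\qquad \frac{d}{dt}E(X,\dot X)=O(v\eta).\label{eq:averaged}
\end{gather}
The constant $c$ and the implied constants depend only on $n,w,\lambda,M$.
\end{thm}

The second theorem shows that neither estimate in \eqref{eq:averaged} can be improved. It is stated for $n=1$; the same potentials, as functions of $x_1$, serve in every dimension.

\begin{thm}\label{thm:lower}
Let $w$ be a weight, $1<\mu\le2$ and $\Lambda\ge1$. There are $c,C>0$ such that the following holds whenever \eqref{eq:range} does.
\begin{enumerate}
\item[(a)] There is a potential with $\ol U=0$ and $\|U'\|_w\le1$ having this property. Let $F$ be any function with $|F(X,P)-F(\tilde X,\tilde P)|\le\Lambda(|X-\tilde X|+|P-\tilde P|)$. If every solution with $|\dot x|\le v$ on an interval of length at most one admits a $C^2$ function $X(t)$ with
\[
 |X-x|\le c\|U'\|_\infty,\qquad |\ddot X-F(X,\dot X)|\le\eta',
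\]
then $\eta'\ge\frac18e^{-w(\mu k_*)}$.
\item[(b)] There is a potential with $\ol U=0$ and $\|U'\|_w\le1$, and a solution whose speed increases from $v/\mu$ to $v$ in a time at most $Cv\,e^{w(\mu^2k_*)}$.
\end{enumerate}
\end{thm}

The third theorem identifies $F$, and is local. Here ``class $C^r$'' means that the $x$-derivatives of order at most $\lfloor r\rfloor$ are continuous in $(x,\tau)$ and, for non-integer $r$, that those of top order are locally H\"older of exponent $r-\lfloor r\rfloor$ uniformly in $\tau$.

\begin{thm}\label{thm:lorentz}
Let $U$ be of class $C^r$, $r>3$. Consider solutions of \eqref{eq:main} which stay in a fixed ball on a compact time interval, and let $\eps\to0$.
\begin{enumerate}
\item[(a)] Solutions whose speed is at most a fixed constant have guiding centers with
\begin{gather}
 X=x+\eps^2S'(x,t/\eps)-2\eps^3A''(x,t/\eps)\dot x+O(\eps^4),\label{eq:CL1}\\
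 \ddot X=-\ol U{}'(X)-\eps^2W'(X)+\eps^3B(X)\dot X+O(\eps^4+\eps^{r-1}).\label{eq:CL2}
\end{gather}
If $r=4$, the remainder in \eqref{eq:CL2} is $o(\eps^3)$.
\item[(b)] If $r\ge4$ and $\ol U=0$, solutions of speed $O(\eps)$ have guiding centers satisfying \eqref{eq:CL1} and
\begin{equation}\label{eq:trap}
 \ddot X=-\eps^2W'(X)-\eps^4W_2'(X)+\eps^3B(X)\dot X+O(\eps^6).
\end{equation}
\item[(c)] Let $3<r<5$ and let $\varrho(\eps)=o(\eps^{r-1})$ be any positive function. For $n=1$ there is a compactly supported potential, of class $C^r$ in $x$ and smooth in $\tau$, such that for the solution on $[-1,1]$ with $x(-1)=-1$, $\dot x(-1)=1$, no function $X$ satisfies \eqref{eq:CL1} and \eqref{eq:CL2} with both remainders replaced by $O(\varrho(\eps))$.
\end{enumerate}
\end{thm}

Several comments are in order.
\begin{enumerate}
\item {\bf The optimal remainder.} For H\"older weights, $\lambda$ and $\mu$ affect only the constants, and $e^{-c/\eps}$ is negligible by \eqref{eq:range}. If $\alpha=\infty$, both $\lambda$ and $\mu$ may be taken close to $1$, and concavity gives $w(k_*/\lambda)\ge w(k_*)/\lambda$ and $w(\mu k_*)\le\mu w(k_*)$. Thus, as $\eps/v\to0$ and $\eps v\to0$, the optimal remainder is as follows.
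\[
\begin{array}{lll}
 \text{class}&\text{remainder}&\text{valid for}\\ \hline
 U\in C^r,\ r>2&\asymp(\eps v)^{r-1}&\text{all }U\\[2pt]
 w=\rho k^{1/s},\ s>1&\exp\!\big(-(\rho+o(1))(2\pi/\eps v)^{1/s}\big)&v\text{ fixed, or }\ol U=0\\[2pt]
 w=\rho k&\exp\!\big(-(\rho+o(1))\,2\pi/\eps v\big)&\ol U=0
\end{array}
\]

\item {\bf Two thresholds.} By Theorem~\ref{thm:lorentz}(a) and (c), the error in \eqref{eq:CL2} is of smaller order than the Lorentz force for all $C^r$ potentials exactly when $r\ge4$. It is $O(\eps^4)$ for all of them exactly when $r\ge5$. Taking $r=4$ and $\varrho=\eps^4$ in (c) gives a counterexample to \cite[Theorem 2]{CL} as stated.

\item {\bf Strong forcing.} Rescaling time by $\sqrt M$ reduces Theorem~\ref{thm:upper} to $M=1$ and leaves $k_*$ unchanged. So amplitudes that grow as $\eps\to0$ are covered too, in the range $M\eps\le cv$, $\eps v\le c$, with $c$ independent of $M$.

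\item {\bf Hamiltonian form.} Up to the same error, the averaged system is Hamiltonian, with Hamiltonian $E$ and a time-independent symplectic form; see Remark~\ref{rem:ham}.

\item {\bf What is not claimed.} For $\alpha=\infty$ we determine the leading term of the exponent, not the prefactor. When $\ol U\ne0$ and the term $e^{-c/\eps}$ dominates \eqref{eq:eta}, our $c$ is not sharp. In that regime the exponent depends on the complex trajectories of $\ol U$, as in \cite{T1}. Finally, Theorem~\ref{thm:lower} concerns the worst case in a class: its potentials depend on $\eps$ and $v$, and the solution in (b) travels a long distance.
\end{enumerate}

\section{Applications of the averaging theorem}\label{sec:app}

\subsection*{The heating time}
Fix $1<\mu\le2$. Let $t_*$ be the infimum of the times in which a solution passes from speed $v/\mu$ to speed $v$, over all potentials with $\ol U=0$ and $\|U'\|_w\le1$.

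\begin{cor}
For $\lambda$ as in Theorem~\ref{thm:upper} there are $c,C>0$ such that, in the range \eqref{eq:range},
\[
 C^{-1}v\,e^{w(k_*/\lambda)}\le t_*\le Cv\,e^{w(\mu^2k_*)}.
\]
In particular $t_*\asymp v(\eps v)^{1-r}$ for the H\"older weight $(r-1)\log(1+k)$.
\end{cor}

The upper bound is Theorem~\ref{thm:lower}(b). For the lower bound, stop the solution when its speed first reaches $v$. Until then $E(X,\dot X)=\frac12|\dot x|^2+O(\eps v)$. So $E$ has changed by at least a fixed multiple of $v^2$, at the rate $O(v\eta)$.

\subsection*{The rotating trap}
Let $n=2$ and $U(x,\tau)=U_0(R(-2\pi\tau)x)$, where $R(\phi)$ is the rotation by $\phi$, and $U_0\in C^4$ has zero mean on every circle about the origin. Then $\ol U=0$. A rotation of $x$ amounts to a shift of $\tau$, so $W$ and $W_2$ are radial, and $B(X)=\mathsf b(|X|)J$ with $J=R(\pi/2)$. Since $X\wedge J\dot X=X\cdot\dot X$, equation \eqref{eq:trap} gives, for bounded solutions of speed $O(\eps)$,
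\[
 \frac{d}{dt}\Big(X\wedge\dot X-\eps^3\int_0^{|X|}\ell\,\mathsf b(\ell)\,d\ell\Big)=O(\eps^6).
\]
The magnetic correction to the angular momentum has size $\eps^3$, so it dominates the accumulated error for $t\ll\eps^{-3}$. An error $O(\eps^4)$ would give this only for $t\ll\eps^{-1}$, which is less than one oscillation in the trap.

\section{Proof of Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:lorentz}}

\subsection{The general pattern}\label{sec:pattern}
Instead of one trajectory we follow a loop of them, one for each phase of the forcing. For a force $g$, such a loop solves $(\p_t+\eps^{-1}\p_\tau)^2u=g(u,\tau)$. In imaginary time $t=is$, the nonzero harmonics of $u$ grow or decay at rates at least
\[
 \omega=2\pi/\eps .
\]
A solution on a long cylinder is therefore determined near $s=0$ by the position and velocity of its mean, up to an exponentially small error. The following proposition makes this precise. For $Z=(X,P)$ we use the norm $|Z|_\eps=|X|+\eps|P|$, and we write $\Pi_\sigma=\{x\in\mathbb C^n:|\IM x|<\sigma\}$.

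\begin{prop}\label{prop}
Given $q>1$ and $M_1>0$, there are $c_0,C_0,C>0$ with the following property. Let $g\colon\Pi_\sigma\times\T\to\mathbb C^n$ be continuous, holomorphic in $x$ and real for real $x$, with $|g|,|g'|\le M_1$ and $|\ol g\,'|\le L$. Put $\gamma=\omega/q$, and suppose that $T,v_1>0$ satisfy
\begin{equation}\label{eq:cond}
 \eps\le c_0,\qquad \gamma T\ge1,\qquad \sigma_1:=Tv_1+T^2(L\sigma+C_0\eps^2)+C_0\eps^2<\sigma .
\end{equation}
Then there is a $C^1$ map $\Phi=(\Phi_1,\Phi_2)\colon\mathcal D\times\T\to\R^{2n}$, real analytic in $Z\in\mathcal D=\R^n\times\{|P|<v_1\}$, with
\begin{equation}\label{eq:near}
 \ol\Phi=Z,\qquad|\Phi-Z|_\eps\le C\eps^2,\qquad |D_Z\Phi[Y]-Y|_\eps\le C\eps^2|Y|_\eps\quad\text{for all }Y,
\end{equation}
such that, with $F(Z)=\ol{g(\Phi_1(Z,\tau),\tau)}$ and $\mathbf F(Z)=(P,F(Z))$,
\begin{equation}\label{eq:inv}
 D_Z\Phi[\mathbf F]+\eps^{-1}\p_\tau\Phi=\big(\Phi_2,\,g(\Phi_1,\tau)\big)+\mathcal R,\qquad |\mathcal R|_\eps\le C\eps e^{-\gamma T}.
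\end{equation}
\end{prop}

The constants are independent of $\sigma$, $T$ and $v_1$. This will let us use very thin tubes $\Pi_\sigma$.

\medskip\noindent\emph{Step 1: Green's operators.}
Let $\mathcal C=[-T,T]\times\T$, with coordinates $(s,\tau)$, and let $\mathsf D=-i\p_s+\eps^{-1}\p_\tau$. On the harmonic $e^{2\pi i\ell\tau}$ this operator acts as $-i(\p_s-\omega\ell)$. Define kernels on $\R\times\T$ by
\[
 \Gamma_1(s,\tau)=i\operatorname{sgn}(s)\sum_{\ell:\ \ell s<0}e^{\omega\ell s}e^{2\pi i\ell\tau},\qquad \Gamma_2=is\,\Gamma_1 .
\]
By Parseval's identity,
\[
 N_j(s):=\|\Gamma_j(s,\cdot)\|_{L^2(\T)}=|s|^{j-1}\big(e^{2\omega|s|}-1\big)^{-1/2}.
\]
Since $\gamma=\omega/q$, $q>1$ and $\omega T\geq1$, we have
\begin{equation}\label{eq:kernel}
 \int_\R |s|^aN_j(s)e^{\gamma|s|}ds\le C\eps^{j+a}\ \ (a=0,1,2),\qquad N_2(s)\le C\eps e^{-\gamma|s|},\qquad N_1(T)\le Ce^{-\gamma T}.
\end{equation}
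The harmonics of $\Gamma_2$ are continuous at $s=0$, and $\|\p_s\Gamma_2(s,\cdot)\|_{L^2}$ is $O((\omega|s|)^{-1/2})$ near $0$ and decays exponentially. Hence $\p_s\Gamma_2\in L^1(\R\times\T)$.

For $h$ continuous on $\mathcal C$ and extended by zero, put
\[
 G_jh=\Gamma_j*h,\qquad (Ih)(s)=-\int_0^s(s-s')\,\ol h(s')\,ds' .
\]
The functions $G_1h$, $G_2h$ and $\p_sG_2h$ are continuous, being convolutions of integrable with bounded functions, and $\ol{G_jh}=0$. Comparing harmonics shows that, as distributions in the interior of $\mathcal C$,
\begin{equation}\label{eq:green}
 \mathsf DG_1h=h-\ol h,\qquad \mathsf DG_2h=G_1h,\qquad \mathsf D^2Ih=\ol h .
\end{equation}
Let $\|h\|=\max_{\mathcal C}e^{-\gamma|s|}|h|$. The Cauchy--Schwarz inequality in $\tau$ and \eqref{eq:kernel} give
\begin{equation}\label{eq:bounds}
 \|G_jh\|_\infty\le C_1\eps^j\|h\|_\infty,\qquad \|G_jh\|\le C_1\eps^j\|h\|,\qquad \|Ih\|\le\gamma^{-2}\|h\|.
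\end{equation}

\medskip\noindent\emph{Step 2: the fixed point.}
Write $g(u)$ for the function $g(u(s,\tau),\tau)$. Given $Z\in\mathcal D$, we solve
\begin{equation}\label{eq:fix}
 u=X+isP+(I+G_2)\,g(u)
\end{equation}
in the open convex set $\mathcal O$ of continuous maps $u\colon\mathcal C\to\Pi_\sigma$. By \eqref{eq:bounds}, the right side has Lipschitz constant at most $C\eps^2\le\frac12$ in the norm $\|\cdot\|$. So there is at most one solution in $\mathcal O$.

Let $C_0=C_1M_1(1+M_1)$, and consider the nonempty closed set
\[
 \mathcal K=\{u:\ |\IM u|\le\sigma_1,\ |u-\ol u|\le C_1M_1\eps^2\}\subset\mathcal O .
\]
Since $\ol g$ is real on $\R^n$, every $u\in\mathcal K$ satisfies
\[
 |\IM\ol{g(u)}|\le|\IM\ol g(\ol u)|+M_1\max|u-\ol u|\le L\sigma+C_0\eps^2 .
\]
Hence the right side of \eqref{eq:fix} has imaginary part at most $\sigma_1$. It differs from its mean by $G_2g(u)$, which is at most $C_1M_1\eps^2$. Thus $\mathcal K$ is mapped into itself, and \eqref{eq:fix} has a solution $u$. Put
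\[
 p=P+i\int_0^s\ol{g(u)}\,ds'+G_1g(u),\qquad \Phi(Z,\tau)=(u,p)(0,\tau).
\]
By \eqref{eq:green},
\begin{equation}\label{eq:loop}
 \mathsf Du=p,\qquad \mathsf Dp=g(u).
\end{equation}

Let $h^*(s,\tau)$ be the complex conjugate of $h(-s,\tau)$. This involution fixes $X+isP$, $\Gamma_1$ and $\Gamma_2$, and it commutes with $I$ and with $u\mapsto g(u)$. By uniqueness $u^*=u$, so $\Phi$ is real. Also
\[
 \Phi-Z=\big(G_2g(u),\,G_1g(u)\big)\big|_{s=0},
\]
which gives the first two statements in \eqref{eq:near}.

The map $u\mapsto g(u)$ is holomorphic on $\mathcal O$, and the operator $\mathcal Ly=(I+G_2)(g'(u)y)$ has norm at most $\frac12$. By the implicit function theorem, $u$ and $p$ depend analytically on $Z$. The derivative $y=D_Zu[Y]$ solves $y=Y_1+isY_2+\mathcal Ly$, so $\|y\|\le C|Y|_\eps$. The last statement in \eqref{eq:near} now follows from \eqref{eq:bounds}.

\medskip\noindent\emph{Step 3: approximate invariance.}
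By Step 1, $\p_su$ is continuous on $\mathcal C$, and hence so is $\p_sh$ for $h=g(u)$. Differentiating the extension of $h$ by zero gives, for $|s|<T$,
\begin{equation}\label{eq:boundary}
 \p_sG_jh=G_j\p_sh+b_j,\qquad b_j=\Gamma_j(s+T,\cdot)*h(-T,\cdot)-\Gamma_j(s-T,\cdot)*h(T,\cdot),
\end{equation}
where the last two convolutions are on $\T$. By \eqref{eq:kernel},
\[
 \|b_2\|\le C\eps e^{-\gamma T},\qquad |b_1(0,\tau)|\le Ce^{-\gamma T}.
\]
In particular $\p_su$ and $\p_sp$ are continuous in $(Z,s,\tau)$ for $|s|<T$. By \eqref{eq:loop} so are $\p_\tau u$ and $\p_\tau p$. Thus $\Phi$ is $C^1$, and \eqref{eq:loop} holds pointwise.

We now compare $y=D_Zu[\mathbf F]$ with $\tilde y=-i\p_su$. Since $\ol h(0)=F$, an integration by parts gives $-i\p_sIh=isF+I(-i\p_sh)$. Differentiating \eqref{eq:fix} in $Z$ and in $s$ therefore yields
\[
 y=P+isF+\mathcal Ly,\qquad \tilde y=P+isF+\mathcal L\tilde y-ib_2 .
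\]
Hence $\|y-\tilde y\|\le2\|b_2\|\le C\eps e^{-\gamma T}$. In the same way, at $s=0$,
\[
 D_Zp[\mathbf F]=F+G_1(g'(u)y),\qquad -i\p_sp=F+G_1(g'(u)\tilde y)-ib_1,
\]
and these differ by $O(e^{-\gamma T})$. Replacing $-i\p_s(u,p)$ by $D_Z(u,p)[\mathbf F]$ in \eqref{eq:loop} at $s=0$ gives \eqref{eq:inv}. \hfill$\diamondsuit$

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
\emph{Step 1: smoothing.}
Let $f=-U'$ and $K=k_*/\lambda$; for small $c$ we have $K\ge1$. Let $m=1$. (Section~\ref{sec:lorentz} uses the same argument with $m=2$.) Since $\lambda>\alpha/(\alpha-m)$, we can fix $\beta$ and $q$ with
\begin{equation}\label{eq:betaq}
 0<\beta<1-m/\alpha,\qquad q>1,\qquad q^5\le\beta\lambda .
\end{equation}
Let $\psi$ be a smooth real radial function, equal to $1$ near the closed unit ball and supported in the ball of radius $q$. Let $Q_k$ be the Fourier multiplier in $x$ with symbol $\psi(\cdot/k)$. It is bounded on $L^\infty$ uniformly in $k$, and it fixes functions with spectrum in the ball of radius $k$. Hence
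\[
 \|f-Q_kf\|_\infty\le Ce^{-w(k)}\qquad(k\ge1).
\]
Put
\[
 g=Q_Kf,\qquad \sigma=\frac{\beta\,w(K)}{q^2K}.
\]
Then $g$ is jointly continuous, entire in $x$ and real on $\R^n$, and $\ol g=0$ if $\ol U=0$. By concavity $w(k)/k$ is nonincreasing, so
\begin{equation}\label{eq:sigma}
 C^{-1}\eps v\le\sigma\le w(1).
\end{equation}

We claim that $g$ and its derivatives of order at most $m$ are bounded on $\Pi_\sigma$ by a constant $M_1$ independent of $K$. We use Bernstein's inequality \cite{Ni}: if a bounded $h$ has spectrum in the ball of radius $k$, then $|h^{(a)}(x)|\le Ck^ae^{k|\IM x|}\|h\|_\infty$ on $\mathbb C^n$. Let $k_j=Kq^{-j}$ for $0\le j\le N$, where $1\le k_N<q$, and write
\[
 g=Q_{k_N}f+\sum_{j=1}^N(Q_{k_{j-1}}-Q_{k_j})f .
\]
The first term has spectrum in the ball of radius $q^2$, so it is bounded on $\Pi_\sigma$ together with its derivatives. The $j$th summand has spectrum in the ball of radius $q^2k_j$ and is $O(e^{-w(k_j)})$ on $\R^n$. Moreover $\sigma q^2k_j\le\beta w(k_j)$. Its derivatives of order at most $m$ are therefore $O(k_j^me^{-(1-\beta)w(k_j)})$ on $\Pi_\sigma$. Since $(1-\beta)\alpha>m$, these bounds have a uniformly bounded sum, and the claim follows.

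\medskip\noindent\emph{Step 2: the length of the cylinder.}
If $\ol U=0$, let $L=0$ and $T_0=\infty$. Otherwise let $L=M_1$ and define $T_0$ by $T_0^2M_1=\frac14(1-1/q)$. Put
\[
 v_1=qv,\qquad T=\min\Big\{\frac{\sigma}{q^2v},\,T_0\Big\}.
\]
Then $Tv_1\le\sigma/q$ and $T^2L\sigma\le\frac14(1-1/q)\sigma$. By \eqref{eq:range} and \eqref{eq:sigma},
\[
 T^2\eps^2\le c^2w(1)\sigma,\qquad \eps^2\le c\,\eps v\le Cc\,\sigma .
\]
Furthermore, for small $c$,
\begin{equation}\label{eq:gammaT}
 \gamma T=\min\Big\{\frac{\beta\lambda}{q^5}\,w(K),\ \frac{2\pi T_0}{q\eps}\Big\}\ge1 .
\end{equation}
Thus \eqref{eq:cond} holds when $c$ is small, and Proposition~\ref{prop} provides $\Phi$ and $F$. Their stated bounds follow from \eqref{eq:near}. By \eqref{eq:betaq} and \eqref{eq:gammaT},
\[
 \eta_0:=\|f-g\|_\infty+e^{-\gamma T}\le C\eta .
\]
We prove \eqref{eq:param} and \eqref{eq:averaged} with $\eta_0$ in place of $\eta$.

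\medskip\noindent\emph{Step 3: the guiding center.}
Let $x$ be a solution with $|\dot x|\le v$ on $[t_0,t_1]$. By \eqref{eq:near}, the map $Z\mapsto(x,\dot x)-(\Phi(Z,t/\eps)-Z)$ is a contraction of the set $\{|P|\le v+C\eps\}$, which lies in $\mathcal D$ for small $c$. So the equation $\Phi(Z,t/\eps)=(x,\dot x)$ defines a $C^1$ curve $Z(t)=(X_0,P_0)$. Differentiating this equation and subtracting \eqref{eq:inv} gives
\[
 D_Z\Phi[\dot Z-\mathbf F(Z)]=(0,f-g)-\mathcal R .
\]
Therefore
\[
 \dot X_0=P_0+e_1,\qquad \dot P_0=F(Z)+e_2,\qquad e_1=O(\eps\eta_0),\quad e_2=O(\eta_0),
\]
with $e_1,e_2$ continuous. We remove $e_1$ without differentiating it. Let $\zeta$ solve $\dot\zeta=-e_1-\zeta/\eps$ with $\zeta(t_0)=0$, so that $\zeta=O(\eps^2\eta_0)$, and set $X=X_0+\zeta$. Then $\dot X=P_0-\zeta/\eps$ is $C^1$, and
\[
 \ddot X=F(Z)+e_2+e_1/\eps+\zeta/\eps^2=F(Z)+O(\eta_0).
\]
Since $|(X,\dot X)-Z|_\eps=O(\eps^2\eta_0)$, the point $(X,\dot X)$ lies in $\mathcal D$, and we obtain \eqref{eq:param} and the first part of \eqref{eq:averaged}.

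\medskip\noindent\emph{Step 4: the energy.}
Since $U$ is Lipschitz in $x$, the convolution $U_K=Q_KU$ is defined. It satisfies $U_K'=-g$ and $U_K-U=O(1/K)=O(\eps v)$. Put
\[
 E(Z)=\int_\T\Big(\tfrac12|\Phi_2|^2+U_K(\Phi_1,\tau)-\eps^{-1}\Phi_2\cdot\p_\tau\Phi_1\Big)d\tau .
\]
We have $|\mathbf F|_\eps=O(v)$, so \eqref{eq:near} and \eqref{eq:inv} give $\eps^{-1}\p_\tau\Phi_1=O(\eps)$. Also $\p_\tau\Phi_1$ and $\Phi_2-P$ have zero mean. Hence $E=\frac12|P|^2+\ol U(X)+O(\eps v)$.

Integrating by parts in $\tau$ in the difference quotients of $E$, we find
\[
 dE[Y]=\int_\T\Big((\Phi_2-\eps^{-1}\p_\tau\Phi_1)\cdot D_Z\Phi_2[Y]-(g(\Phi_1,\tau)-\eps^{-1}\p_\tau\Phi_2)\cdot D_Z\Phi_1[Y]\Big)d\tau .
\]
Let $\Omega_0(Y,\tilde Y)=Y_1\cdot\tilde Y_2-Y_2\cdot\tilde Y_1$, so that $|\Omega_0(Y,\tilde Y)|\le\eps^{-1}|Y|_\eps|\tilde Y|_\eps$. Let $\Omega$ be the $\tau$-average of the pullbacks of $\Omega_0$ by $\Phi(\cdot,\tau)$. By \eqref{eq:inv},
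\begin{equation}\label{eq:ham}
 dE[Y]=\Omega(\mathbf F,Y)+O(\eta_0|Y|_\eps).
\end{equation}
Now take $Y=(\dot X,\ddot X)=\mathbf F+(0,O(\eta_0))$. As $\Omega(\mathbf F,\mathbf F)=0$, we get $dE/dt=O(v\eta_0)$. \hfill$\diamondsuit$

\begin{rem}\label{rem:ham}
The form $\Omega$ is closed, being an average of closed forms. By \eqref{eq:near} it differs from $\Omega_0$ by $O(\eps|Y|_\eps|\tilde Y|_\eps)$, so it is symplectic. By \eqref{eq:ham}, the Hamiltonian vector field of $E$ with respect to $\Omega$ equals $\mathbf F+(O(\eps\eta),O(\eta))$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:lower}}
Since $\alpha>1$, for small $c$ we have $e^{w(k)}\ge k\geq1$ for all $k\ge k_*$. In both parts we prescribe a force $f$ of zero time average and put $U=-\int_0^xf$.

\medskip\noindent\emph{(a) A travelling wave.}
Let $k=\mu k_*$, $a=e^{-w(k)}$ and $f=a\cos(kx-2\pi\tau)$. Then $\|f\|_w\le1$ and $ka\le1$. Let $h=1/(20\Lambda)$ and $c\le h^2/16$. On $[-h,h]$ define $x_\pm$ by
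\[
 \ddot x_\pm=\pm a\cos(kx_\pm-\omega t),\qquad x_\pm(0)=0,\quad\dot x_\pm(0)=v/\mu=\omega/k .
\]
The function $x_+$ solves \eqref{eq:main}, and so does $x_-$ after a time shift by $\eps/2$. Both have speed at most $v$ for small $c$, because $a\le1/k\le\eps v$. By hypothesis they have companions $X_\pm$ which satisfy the same autonomous equation up to $\eta'$.

Since $|kx_\pm-\omega t|\le kat^2/2\le1$, the difference $z=x_+-x_-$ satisfies $a\le\ddot z\le2a$, with $z(0)=\dot z(0)=0$. Let $\Delta=X_+-X_-$ and $H=\max|\ddot\Delta|$. Then $|\Delta-z|\le ah^2/8$, so
\[
 Hh^2\ge\Delta(h)-2\Delta(0)+\Delta(-h)\ge ah^2/2,
\]
that is, $H\ge a/2$. Also $|\Delta|\le2ah^2$, and so $|\dot\Delta|\le2ah+2hH$ by the mean value theorem. Consequently
\[
 H\le\Lambda(4ah+2hH)+2\eta'\le10\Lambda hH+2\eta'=H/2+2\eta' .
\]
Hence $\eta'\ge H/4\ge a/8$.

\medskip\noindent\emph{(b) A linear accelerator.}
We let the phase velocity of the wave grow in step with the particle. With $\delta=\mu-1\le1$, $k_0=(1+\delta/2)k_*$ and a length $D$ to be chosen, put
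\[
 \nu(x)=\frac{v}{1+\frac\delta2+\frac\delta2\cos(x/D)},\qquad
 \theta(x)=\int_0^x\frac{\omega}{\nu}=k_0x+\frac\delta2k_*D\sin(x/D),
\]
\[
 f(x,\tau)=\nu(x)\nu'(x)\cos\big(\theta(x)-2\pi\tau\big).
\]
The solution of $\dot x=\nu(x)$, $x(0)=0$ satisfies $\theta(x(t))=\omega t$. Hence $\ddot x=\nu\nu'=f(x,t/\eps)$, and $x$ solves \eqref{eq:main} exactly. Its speed increases from $v/\mu$ at $x=0$ to $v$ at $x=\pi D$, in a time at most $2\pi D/v$.

It remains to choose $D$ so that $\|f\|_w\le1$. Write $f=\operatorname{Re}\big(a(x)e^{i(k_0x-2\pi\tau)}\big)$, where $a=\nu\nu'e^{i(\theta-k_0x)}$ has period $2\pi D$. For $|\IM x|\le D$ the sine and cosine of $x/D$ have modulus less than $1.6$. So $a$ is holomorphic there, with $|a|\le Cv^2D^{-1}e^{\delta k_*D}$. Its coefficient of $e^{ijx/D}$ is therefore at most $Cv^2D^{-1}e^{\delta k_*D-|j|}$.

Let $k_1=k_0+\delta k_*\le\mu^2k_*$. Keeping the harmonics with $|j|\le(k-k_0)D$, we find an absolute constant $C_2\ge1$ such that
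\[
 \|f\|_\infty\le C_2v^2/D,\qquad d_k(f)\le C_2v^2D^{-1}e^{-(k-k_1)D}\quad(k\ge k_1).
\]
Take $D=C_2v^2e^{w(k_1)}$. Then $D\ge v^2k_*=2\pi v/\eps\ge w(1)$ for small $c$. The slope of $w$ on $[1,\infty)$ is at most $w(1)$, so $d_k(f)\le e^{-w(k)}$ for $k\ge k_1$. For $k\le k_1$ the same bound follows from $\|f\|_\infty\le e^{-w(k_1)}$. Thus $\|f\|_w\le1$, and the time is at most $2\pi C_2v\,e^{w(\mu^2k_*)}$. \hfill$\diamondsuit$

\subsection{Proof of Theorem \ref{thm:lorentz}}\label{sec:lorentz}
For (a) and (b), multiply $U$ by a cutoff equal to $1$ near the ball. Take $w=(r-1)\log(1+k)$, with $r=4$ in (b). We run Section~\ref{sec:upper} with $m=2$, $q=2$, any $\beta\in(0,1-2/\alpha)$, and $\lambda=64/\beta$. In (a) we take $v$ fixed, so that $K\asymp\eps^{-1}$. In (b) we take $v$ to be a large multiple of $\eps$, so that $K\asymp\eps^{-2}$.

In both cases $g''$ is bounded on $\Pi_\sigma$, and $T=O(\eps\log(1/\eps))\le1$. By \eqref{eq:gammaT}, $e^{-\gamma T}=O(K^{-4})$. The kernel of $Q_K$ has vanishing moments of all positive orders, so Taylor's formula gives
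\begin{equation}\label{eq:fg}
 \|f-g\|_\infty=O(K^{1-r}),\qquad \|f'-g'\|_\infty=O(K^{-1}).
\end{equation}
For $r=4$ the first bound improves to $o(K^{-3})$, since $f'''$ is uniformly continuous. Hence $\eta_0=O(\eps^4+\eps^{r-1})$ in (a), with $\eta_0=o(\eps^3)$ if $r=4$, and $\eta_0=O(\eps^6)$ in (b).

We need to expand
\[
 \xi=\Phi_1-X=G_2g(u)\big|_{s=0},\qquad F=-\ol{U'(X+\xi,\tau)}+O(\eta_0).
\]
The $\ell$th harmonic $\Gamma_{2,\ell}$ of $\Gamma_2$ satisfies $\int\Gamma_{2,\ell}(s)\,ds=(i\omega\ell)^{-2}$ and $\int\Gamma_{2,\ell}(-s)\,is\,ds=-2(i\omega\ell)^{-3}$. We estimate the missing range $|s|>T$ by \eqref{eq:kernel}. For bounded $h=h(\tau)$ this gives
\begin{equation}\label{eq:moments}
 G_2h=\eps^2\p_\tau^{-2}h+O\big(\eps^2e^{-\gamma(T-|s|)}\big),\qquad
 G_2(ish)\big|_{s=0}=-2\eps^3\p_\tau^{-3}h+O(\eps^3e^{-\gamma T}).
\end{equation}

\medskip\noindent\emph{(a)}
By \eqref{eq:fix}, $u=X+isP+O(s^2+\eps^2)$. Hence
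\[
 g(u)=g(X)+is\,g'(X)P+O(s^2+\eps^2).
\]
Applying $G_2$ at $s=0$ and using \eqref{eq:kernel}, \eqref{eq:fg} and \eqref{eq:moments}, we get
\begin{equation}\label{eq:xi}
 \xi=-\eps^2S'+2\eps^3A''P+O(\eps^4).
\end{equation}
With \eqref{eq:param} this gives \eqref{eq:CL1}, because $x-X=O(\eps^2)$ and $\dot x-\dot X=O(\eps)$. Integration by parts in $\tau$ gives
\begin{equation}\label{eq:parts}
 \ol{U''S'}=-\ol{V''V'}=-W',\qquad -2\,\ol{U''A''}=2\,\ol{V''S''}=B .
\end{equation}
Therefore
\[
 F=-\ol U{}'-\ol{U''\xi}+O(\eps^4+\eta_0)=-\ol U{}'-\eps^2W'+\eps^3BP+O(\eps^4+\eta_0),
\]
which proves \eqref{eq:CL2}.

\medskip\noindent\emph{(b)}
Now $P=O(\eps)$ and $\ol g=0$. Since $u-\ol u=O(\eps^2)$, we have $\ol{g(u)}=O(\eps^2)$ and $Ig(u)=O(\eps^2s^2)$. It follows that $u-X$ and $g(u)-g(X)$ are $O(\eps|s|+\eps^2)$. Inserting this in \eqref{eq:fix} and using \eqref{eq:moments}, we obtain
\[
 u=X+isP+\xi_0+O(e_3),\qquad \xi_0=\eps^2\p_\tau^{-2}g(X),\qquad e_3=\eps^4+\eps^2s^2+\eps^2e^{-\gamma(T-|s|)}.
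\]
Thus $g(u)=g(X)+g'(X)(isP+\xi_0)+O(e_3)$. Applying $G_2$ at $s=0$ as before gives
\[
 \xi=-\eps^2S'+2\eps^3A''P+\eps^4\p_\tau^{-2}(U''S')+O(\eps^6).
\]
In particular \eqref{eq:xi} holds, and with it \eqref{eq:CL1}. Since $U$ is $C^4$,
\[
 F=-\ol{U''\xi}-\tfrac12\ol{U'''[\xi,\xi]}+O(\eps^6).
\]
Two integrations by parts give $\ol{U''\p_\tau^{-2}(U''S')}=\ol{S''U''S'}$. Using also \eqref{eq:parts}, we find
\[
 F=-\eps^2W'+\eps^3BP-\eps^4\Big(\ol{S''U''S'}+\tfrac12\ol{U'''[S',S']}\Big)+O(\eps^6).
\]
The expression in parentheses is $W_2'$, which proves \eqref{eq:trap}.

\medskip\noindent\emph{(c)}
Let $\chi$ be smooth, supported in $(1,2)$, and equal to $1$ on $[\frac54,\frac74]$. For numbers $k_j\ge2^j$ put
\[
 U(x,\tau)=\sum_{j\ge1}2^{-j}k_j^{-r}\chi(2^jx)\sin(2\pi\tau-k_jx).
\]
The terms have disjoint supports in $(0,1)$. The $j$th term and each of its $\tau$-derivatives have $C^r$ norm $O(2^{-j})$, so $U$ has the required regularity. Also $\ol U=0$, and $B=0$ since $n=1$. Let
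\[
 \eps_j=2\pi/k_j,\qquad a_j=2^{-j}k_j^{1-r},\qquad t_j=\tfrac32\,2^{-j},\qquad h_j=2^{-j}/8 .
\]
As $\varrho=o(\eps^{r-1})$, we can take each $k_j$ so large that
\begin{equation}\label{eq:choice}
 \varrho(\eps_j)+\eps_j^2a_j\le a_jh_j^2/j .
\end{equation}
On the interval $I_j=[t_j-2h_j,t_j+2h_j]$ the force is $a_j\cos(2\pi\tau-k_jx)$. There $W$ is constant, $S'=O(a_j)$ and $A''=O(a_jk_j)$.

Suppose that a function $X$ as in (c) exists. The force is bounded, so $\dot x$ is bounded, and since $\varrho=o(\eps^2)$ we get $X-x=O(\eps^2)$ and $\ddot X=O(\eps^2)$ on $[-1,1]$. On $[-1,0]$ we have $x(t)=t$. It follows that $X-t$ and $x-t$ are $O(\eps^2)$ on all of $[-1,1]$.

Take $\eps=\eps_j$ with $j$ large, and $|t-t_j|\le h_j$. By \eqref{eq:choice}, both $x(t)$ and $X(t)$ lie in $I_j$. Moreover $\ddot x=a_j\cos(k_j(t-x))\ge a_j/2$, because $k_j(t-x)=O(\eps_j)$. Hence
\[
 x(t_j+h_j)-2x(t_j)+x(t_j-h_j)\ge a_jh_j^2/2 .
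\]
On the other hand, for these $t$ we have $\ddot X=O(\varrho(\eps_j))$ and $X-x=O(\varrho(\eps_j)+\eps_j^2a_j)$. By \eqref{eq:choice} the same second difference is then $O(a_jh_j^2/j)$, a contradiction for large $j$. \hfill$\diamondsuit$

\end{document}
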